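# Conjugate true trees have independent shapes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Given a number field and a planar continuum for each of its archimedean places, we construct a Shabat polynomial over that field whose conjugate trees approximate the given continua. In particular, true trees defined over $\mathbb Q(i)$ are dense in all continua, and no Galois automorphism other than the identity and complex conjugation retains any information about shape. We prove the corresponding theorem for dessins on every curve over a number field. We also show that one Galois orbit of trees with vertex degrees at most $4$ can approximate all shapes at once.

## 1. Introduction

A Shabat polynomial is a nonconstant polynomial $p$ whose critical values lie in $\{\pm1\}$. The set $T(p)=p^{-1}([-1,1])$ is a plane tree with $\deg p$ edges, called a true tree. Bishop [2] proved that true trees are dense, in the Hausdorff metric, among all planar continua (nonempty compact connected sets).

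After an affine change of variable, $p$ has algebraic coefficients. Thus $G=\operatorname{Gal}(\overline{\mathbb Q}/\mathbb Q)$ acts on true trees, and this action is the central object in Grothendieck's theory of *dessins d'enfants*. Complex conjugation $c$ replaces a tree by its mirror image. What do the other elements of $G$ do to its shape? Which shapes can be approximated if the coefficients must lie in a given number field? We show that the mirror symmetry is the only constraint.

Write $p^\sigma$ for the result of applying $\sigma$ to the coefficients of $p$. Two sets are "within $\epsilon$" if their Hausdorff distance is less than $\epsilon$.

**Theorem 1.1.** *Let $F$ be a number field. For each embedding $\sigma:F\to\mathbb C$, let $K_\sigma\subset\mathbb C$ be a continuum, and suppose $K_{\bar\sigma}$ is the reflection of $K_\sigma$ in the real axis. For every $\epsilon>0$ there is a Shabat polynomial $p\in F[z]$ such that $T(p^\sigma)$ is within $\epsilon$ of $K_\sigma$ for every $\sigma$.*

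Taking $F=\mathbb Q(i)$ gives Bishop's theorem with Gaussian rational coefficients. Taking $F=\mathbb Q$ shows that the limits of true trees with rational coefficients are exactly the continua symmetric in the real axis. Larger fields give the following.

**Corollary 1.2.** *Let $\tau_1,\dots,\tau_m\in G$ satisfy $\tau_j\notin\{\tau_i,c\tau_i\}$ for $i\ne j$. For any continua $K_1,\dots,K_m$ and any $\epsilon>0$, there is a Shabat polynomial $p\in\overline{\mathbb Q}[z]$ such that $T(p^{\tau_i})$ is within $\epsilon$ of $K_i$ for every $i$.*

Lenstra and Schneps [13] showed that every $\tau\neq1$ moves some tree. By Corollary 1.2, each $\tau\notin\{1,c\}$ carries some tree of any prescribed approximate shape to a tree of any other. In particular, a continuous function of the shape that is preserved by even one such $\tau$ is constant.

Theorem 1.1 has a counterpart in every genus. Let $X$ be a smooth, projective, geometrically connected curve over $F$. Each $\sigma$ gives a compact Riemann surface $X_\sigma$ and an anticonformal map $x\mapsto\bar x$ from $X_\sigma$ to $X_{\bar\sigma}$. We fix Riemannian metrics for which these maps are isometries. A family of sets $K_\sigma\subset X_\sigma$ is *compatible* if these maps carry $K_\sigma$ onto $K_{\bar\sigma}$. A Belyi function is a nonconstant meromorphic function $\beta$ with critical values in $\{-1,1,\infty\}$, and its dessin is $\beta^{-1}([-1,1])$.

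**Theorem 1.3.** *For a compatible family of nonempty compact sets $K_\sigma\subset X_\sigma$, the following are equivalent.*

1. *For every $\epsilon>0$ there is a Belyi function $\beta\in F(X)$ such that the dessin of $\beta^\sigma$ is within $\epsilon$ of $K_\sigma$ for every $\sigma$.*
2. *For every $\sigma$, all components of $X_\sigma\setminus K_\sigma$ are simply connected.*

Belyi's theorem [1] says that $X$ carries a dessin. Theorem 1.3 determines all limiting shapes of its dessins, with no change in the curve or the field. Quasiconformal folding constructs Belyi functions on compact surfaces only after perturbing the conformal structure [3, Section 15]. Bishop and Rempe [6] remove the perturbation for non-compact surfaces.

Our proof uses no quasiconformal maps. We take $\beta=q\circ f$, where the lemniscate $\{|f|\le1\}$ has the desired shape and all finite critical values of $f$ lie in the unit disk. The function $f$ comes from a version of Hilbert's lemniscate theorem (see [11], and [4] for rational lemniscates). The conditions on $f$ are open, so they can be met over $F$ at all embeddings at once.

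The main point is to find a Shabat polynomial $q\in\mathbb Q[z]$ that sends the critical values of $f$ to $\pm1$ *and whose tree stays inside the unit disk*. We run Belyi's algorithm and show that it enlarges the disk by a factor depending only on the number of points, not on their heights. A power map then removes this factor. The closest earlier idea we know is in Mochizuki's work [10], where absolute values are followed through Belyi's algorithm to keep finitely many given points from becoming vertices.

The method also works at finite places, where no connectedness is needed (Theorem 5.1). It has a dynamical consequence as well. Bishop and Pilgrim [5] proved that Julia sets of postcritically finite polynomials are dense in all continua, and we obtain an arithmetic form of this.

**Corollary 1.4.** *With $F$, $K_\sigma$ and $\epsilon$ as in Theorem 1.1, there is a postcritically finite $g\in F[z]$ such that the Julia set of $g^\sigma$ is within $\epsilon$ of $K_\sigma$ for every $\sigma$.*

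The trees in Theorem 1.1 have vertices of very large degree, while those of [2] have degree at most $4$. We do not know whether the degrees can be bounded over a fixed field. If the field may vary, a different argument shows that conjugation destroys shape for trees of bounded degree too. It destroys even their large-scale combinatorics.

**Theorem 1.5.** *Let $\epsilon>0$ and $d\ge3$.*

1. *There is a single $G$-orbit of true trees, with vertex degrees at most $4$, such that every continuum in the closed unit disk is within $\epsilon$ of a similar copy of a tree in the orbit.*
2. *There are an integer $N$ and a single $G$-orbit of true trees, with $dN$ edges and vertex degrees at most $4$, with the following property. Give their edges length $1/N$. Then every tree with $d$ edges of length $1$ is at Gromov–Hausdorff distance less than $\epsilon$ from a tree in the orbit.*

## 2. Basic properties of dessins and their conjugates

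We write $N_\epsilon(K)$ for the open $\epsilon$-neighborhood of $K$, and $D_r=\{|w|<r\}$.

The critical values of $q\circ f$ are those of $q$ together with the images under $q$ of those of $f$. So if $q$ is a Shabat polynomial sending the finite critical values of $f$ into $\{\pm1\}$, then $q\circ f$ is a Belyi function with dessin $f^{-1}(T(q))$. An example is the Chebyshev polynomial $C_n$, defined by $C_n(\cos\theta)=\cos n\theta$. Since $T(C_n)=[-1,1]$, replacing $p$ by $C_n\circ p$ subdivides the edges of $T(p)$ without changing the set.

**Lemma 2.1.** *If a compact set $K$ in a compact Riemann surface $M$ is a Hausdorff limit of dessins $\Gamma_n$, then every component $U$ of $M\setminus K$ is simply connected.*

*Proof.* The components of $M\setminus\Gamma_n$ are disks, since each covers $\widehat{\mathbb C}\setminus[-1,1]$ with branching only over $\infty$. A Jordan curve $\gamma\subset U$ misses $\Gamma_n$ for large $n$, so it bounds a closed disk that misses $\Gamma_n$. It bounds at most two disks in $M$, so one disk $\Delta$ occurs infinitely often. Then $K$ misses the interior of $\Delta$, and hence $\Delta\subset U$. ∎

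This proves that (1) implies (2) in Theorem 1.3.

For a function $f$ on $X_\sigma$, define $f^*$ on $X_{\bar\sigma}$ by $f^*(\bar x)=\overline{f(x)}$. A family of functions $(f_\sigma)$ is compatible if $f_{\bar\sigma}=f_\sigma^*$. For any family, the products $f_\sigma f_{\bar\sigma}^*$ and the averages $\frac12(f_\sigma+f_{\bar\sigma}^*)$ are compatible.

If $D$ is a divisor defined over $F$, let $L(D)$ be the $F$-vector space of functions $f$ with $\operatorname{div}f+D\ge0$. Let $L(D_\sigma)$ be the corresponding complex vector space on $X_\sigma$.

**Lemma 2.2.** *The families $(f^\sigma)$ with $f\in L(D)$ are dense among all compatible families $f_\sigma\in L(D_\sigma)$.*

*Proof.* An $F$-basis of $L(D)$ gives a basis of each $L(D_\sigma)$. In these bases the statement says that $F$ is dense in $F\otimes_{\mathbb Q}\mathbb R$. ∎

**Lemma 2.3.** *Let $W$ be a nonempty open subset of a compact Riemann surface $M$. Every divisor of sufficiently large degree is linearly equivalent to an effective divisor supported in $W$.*

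*Proof.* This is clear if the genus $g$ is zero. Otherwise let $\alpha$ be the Abel–Jacobi map based at a point $x_0\in W$. By Jacobi inversion, the induced map from $M^g$ to the Jacobian is onto, so the image of $W^g$ contains a ball. Multiplication by some integer $m\geq1$ maps this ball onto the whole Jacobian.

Thus for any divisor $D$ there are $x_i\in W$ with $\alpha(D)=m\,\alpha(x_1+\dots+x_g)$. By Abel's theorem,
$$D\sim m(x_1+\dots+x_g)+(\deg D-mg)x_0,$$
and the right side is effective if $\deg D\ge mg$. ∎

**Lemma 2.4.** *Every planar continuum $K$ is a Hausdorff limit of closed Jordan domains. If $K$ is symmetric in the real axis, the domains can be chosen symmetric.*

*Proof.* First approximate $K$ by a finite polygonal tree. In general, take a spanning tree for the edges of the small grid squares that meet $K$.

In the symmetric case, $K^+=K\cap\{\operatorname{Im}z\ge0\}$ is the image of $K$ under folding along $\mathbb R$. So it is a continuum, and it meets $\mathbb R$. Translate $K^+$ slightly upward and approximate it by a tree in the open upper half-plane. Join a lowest point of this tree to $\mathbb R$ by a short vertical segment, and add the mirror image.

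In either case, let $\varphi$ be a conformal map from $D_1$ to the complement of the tree in $\widehat{\mathbb C}$, with $\varphi(0)=\infty$. The Jordan domains $\widehat{\mathbb C}\setminus\varphi(D_r)$ decrease to the tree as $r\to1$, and they are symmetric if the tree is. ∎

## 3. The construction over $\mathbb Q$

For each prime $\ell$, fix an embedding $\overline{\mathbb Q}\to\overline{\mathbb Q}_\ell$, with absolute value normalized by $|\ell|_\ell=1/\ell$. Let $|\cdot|_\infty$ be the usual absolute value on $\mathbb C$. For a finite $G$-invariant set $S\subset\overline{\mathbb Q}$ and a place $w$ of $\mathbb Q$, put $\|S\|_w=\max_{s\in S}|s|_w$. For a Shabat polynomial $q\in\mathbb Q[z]$, put
$$r_\infty(q)=\max\{|z|:z\in T(q)\},\qquad r_\ell(q)=\max\{|z|_\ell:q(z)=\pm1\}.$$

The primes $\ell$ are needed only in Section 5. The two reduction steps in the next proof are Belyi's [1]. What we add is the estimate.

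**Lemma 3.1.** *Let $S\subset\overline{\mathbb Q}$ be $G$-invariant, with $2\le|S|\le k$. There is a Shabat polynomial $q\in\mathbb Q[z]$ such that $q(S)\subset\{\pm1\}$ and*
$$r_w(q)\le(k+2)^{2k}\|S\|_w\quad\text{for every place }w.$$

*Proof.* Let $h(S)=|S|+|S\setminus\mathbb Q|\le2k$. Keeping $k$ fixed, we prove the estimate with the factor $(k+2)^{h(S)}$, by induction on $h(S)$.

If $S$ consists of two rational numbers, let $q$ be an affine map sending them to $-1$ and $1$. Then $r_w(q)\le\|S\|_w$.

Otherwise we choose a monic $m\in\mathbb Q[z]$ of degree $d\ge2$ with zeros in $S$, as described below. We let $S'$ be the union of $m(S)$ and the critical values of $m$. This set is $G$-invariant.

*Case 1: $S\not\subset\mathbb Q$.* Take
$$m(z)=\prod_{s\in S\setminus\mathbb Q}(z-s).$$
Then $m(S)$ consists of at most $|S|-d+1$ rational numbers, and $m$ has at most $d-1$ critical values. So $|S'|\le|S|$, and $S'$ has fewer irrational elements than $S$.

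*Case 2: $S\subset\mathbb Q$ and $|S|\ge3$.* Choose $x<t<y$ in $S$. Write $(t-x)/(y-x)=a/(a+b)$ with positive integers $a,b$, and take
$$m(z)=(z-x)^a(z-y)^b.$$
The critical points lie in $\{x,t,y\}$, and $m(x)=m(y)$. So $S'=m(S)\subset\mathbb Q$ and $|S'|<|S|$.

In both cases $S'$ contains $0$ and a nonzero critical value. Hence $2\le|S'|\le k$ and $h(S')<h(S)$. Let $q'$ be the polynomial given by induction for $S'$, and put $q=q'\circ m$. This is a Shabat polynomial with $q(S)\subset\{\pm1\}$.

Fix $w$ and let $R=\|S\|_w$. We claim that the critical points of $m$ satisfy $|z|_w\le kR$. In Case 2 they belong to $S$. In Case 1 with $w=\infty$, the claim follows from the Gauss–Lucas theorem. In Case 1 with $w=\ell$, we have $|1/d|_\ell\le d$. So for $j\ge1$ the coefficient of $z^{d-1-j}$ in the monic polynomial $m'/d$ has absolute value at most $dR^j\le(dR)^j$. Its roots therefore satisfy $|z|_\ell\le dR\le kR$.

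The claim gives $\|S'\|_w\le((k+1)R)^d$. Put $C=(k+2)^{h(S)-1}$, and let $z$ be a point of the set defining $r_w(q)$. Then
$$|m(z)|_w\le r_w(q')\le C\big((k+1)R\big)^d\le\big(C(k+1)R\big)^d.$$
Since $m$ is monic, one of its zeros is at distance at most $C(k+1)R$ from $z$. Thus
$$|z|_w\le R+C(k+1)R\le(k+2)CR,$$
which completes the induction. ∎

**Lemma 3.2.** *Let $\Sigma$ be a finite set of places of $\mathbb Q$. Let $S\subset\overline{\mathbb Q}$ be finite and $G$-invariant, with $\|S\|_w<1$ for all $w\in\Sigma$. There is a Shabat polynomial $q\in\mathbb Q[z]$ such that $q(S)\subset\{\pm1\}$ and $r_w(q)<1$ for all $w\in\Sigma$.*

*Proof.* Add to $S$ the point $0$ and a nonzero rational number of absolute value less than $1$ at every $w\in\Sigma$. Let $k=|S|$. Choose $N$ so large that
$$(k+2)^{2k}\|S\|_w^N<1\quad\text{for all }w\in\Sigma.$$
The set $\{s^N:s\in S\}$ is $G$-invariant and has between $2$ and $k$ elements. Lemma 3.1 gives a polynomial $q_N$ for this set, with $r_w(q_N)<1$ for $w\in\Sigma$.

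Put $q(z)=q_N(z^N)$. It is a Shabat polynomial because $q_N(0)=\pm1$, and $r_w(q)^N=r_w(q_N)<1$. ∎

## 4. The construction on $X$

Let $P$ be a nonempty finite subset of a compact Riemann surface $M$. We say that a compact set $K\subset M\setminus P$ is *adapted to $P$* if each component of $M\setminus K$ is conformally a disk and contains exactly one point of $P$. For example, a closed Jordan domain in the plane is adapted to $\{\infty\}$.

**Lemma 4.1.** *Suppose $K$ is adapted to $P$ and $\epsilon>0$. For every large even $n$ there is a meromorphic function $f$ on $M$, with a pole of order $n$ at each point of $P$ and no other poles, such that:*

- (a) *all finite critical values of $f$ have modulus less than $1$;*
- (b) *$\{|f|\le1\}\subset N_\epsilon(K)$;*
- (c) *every point of $K$ is at distance less than $\epsilon$ from a zero of $f$;*
- (d) *$|f|<1$ on $K$.*

*If an anticonformal involution $x\mapsto\bar x$ preserves $K$ and $P$, we can take $f^*=f$.*

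*Proof.* For $a\in P$, let $\varphi_a$ map $D_1$ conformally onto the component containing $a$, with $\varphi_a(0)=a$. The compact sets
$$L_t=M\setminus\bigcup_{a\in P}\varphi_a(D_t)$$
decrease to $K$ as $t\to1$. Choose $0<\rho<s<r<1$ with $L_\rho\subset N_\epsilon(K)$. Choose a finite set $E\subset K$ with $K\subset N_\epsilon(E)$. We regard $P$ and $E$ as divisors.

Fix a large integer $k$. For $m>k$, let $Z_m$ be the divisor formed by the images, under all the $\varphi_a$, of $m-k$ equally spaced points on $\{|w|=r\}$. The divisor $mP-Z_m-E$ has degree $k|P|-|E|$, which does not depend on $m$. If $k$ is large enough, Lemma 2.3 makes it equivalent to an effective divisor $B_m$ supported in the interior of $L_r$. So there is a function $h_m$ with
$$\operatorname{div}h_m=Z_m+E+B_m-mP.$$

Let $\mathcal G(x,y)$ be a Green kernel for the Laplacian of $M$. It is continuous off the diagonal, and if $\nu$ has total mass zero, then $U^\nu=\int\mathcal G(\cdot,y)\,d\nu(y)$ satisfies $\Delta U^\nu=2\pi\nu$. In particular, $\log|h_m|-U^{\operatorname{div}h_m}$ is constant.

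The measures $(Z_m+E+B_m)/m$ are supported in $L_r$. They converge weakly to the sum $\mu$ of the images of normalized arclength on $\{|w|=r\}$. Let $u$ equal $\log(r/|\varphi_a^{-1}|)$ on $\varphi_a(D_r)$ and $0$ on $L_r$. Then $\Delta u=2\pi(\mu-P)$, so $u-U^{\mu-P}$ is constant. Hence, after multiplying the $h_m$ by constants,
$$\frac1m\log|h_m|\to u\quad\text{locally uniformly on }M\setminus(L_r\cup P).$$

Put $n=2m$ and $f_n=h_m^2$. In the symmetric case put $f_n=h_mh_m^*$ instead; the involution preserves both $L_r$ and $u$. In either case $f_n$ vanishes on $E$, has all its zeros in $L_r$, and satisfies $\frac1n\log|f_n|\to u$ as above.

The function $H_n(w)=w^nf_n(\varphi_a(w))$ is holomorphic and zero-free on $D_r$. The harmonic functions $\frac1n\log|H_n|$ tend to $\log r$ locally uniformly on $D_r\setminus\{0\}$, and hence on $D_r$ by the maximum principle. Their gradients therefore tend to zero, and
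$$\frac{w\,(f_n\circ\varphi_a)'(w)}{n\,(f_n\circ\varphi_a)(w)}=-1+\frac{wH_n'(w)}{nH_n(w)}\to-1$$
uniformly on $|w|\le s$. So for large $n$, all critical points of $f_n$ outside $P$ lie in $L_s$.

By the maximum principle, $|f_n|^{1/n}\le r/s+o(1)$ on $L_s$, which contains $K$. Outside $L_\rho$ we have $|f_n|^{1/n}\ge r/\rho-o(1)$. Fix $\lambda$ with $r/s<\lambda<r/\rho$. For large $n$, the function $f=\lambda^{-n}f_n$ satisfies (a)–(d). ∎

The conclusions of Lemma 4.1 persist under small perturbations of $f$ in $L(nP)$. Indeed, the orders of the poles are unchanged, the zeros and critical points move continuously, and (b) and (d) are strict inequalities on compact sets.

We now prove the approximation theorem with prescribed poles. A finite set $P\subset X(\overline F)$ is *invariant* if it is preserved by $\operatorname{Gal}(\overline F/F)$. It then determines a set $P_\sigma\subset X_\sigma$ for every $\sigma$.

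**Theorem 4.2.** *Let $P$ and $Q$ be finite invariant sets, with $P\neq\emptyset$. Let $(K_\sigma)$ be a compatible family such that $K_\sigma$ is adapted to $P_\sigma$ and contains $Q_\sigma$. For every $\epsilon>0$ there is a Belyi function $\beta\in F(X)$, with pole set $P$ and with $\beta(Q)\subset\{\pm1\}$, such that the dessin of $\beta^\sigma$ is within $\epsilon$ of $K_\sigma$ for every $\sigma$.*

*Proof.* Apply Lemma 4.1, with a common $n$, to one embedding from each conjugate pair, using the symmetric version for real embeddings. This gives a compatible family in the spaces $L(nP_\sigma)$. By Lemma 2.2 and the remark above, there is $f\in L(nP)$ such that every $f^\sigma$ satisfies the conclusions of Lemma 4.1.

Let $S$ consist of $0$, the finite critical values of all the $f^\sigma$, and all the values $f^\sigma(Q_\sigma)$. This is a finite subset of $\overline{\mathbb Q}$. It is $G$-invariant, because $\tau\in G$ carries the values belonging to $\sigma$ to those belonging to $\tau\sigma$. By (a) and (d), $\|S\|_\infty<1$. Lemma 3.2 gives a Shabat polynomial $q\in\mathbb Q[z]$ with
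$$q(S)\subset\{\pm1\},\qquad T(q)\subset D_1.$$

Put $\beta=q\circ f$. This is a Belyi function with pole set $P$, and $\beta(Q)\subset\{\pm1\}$. Since $q$ has rational coefficients, $\beta^\sigma=q\circ f^\sigma$, whose dessin is $(f^\sigma)^{-1}(T(q))$. By (b), this dessin lies in $N_\epsilon(K_\sigma)$. It contains the zeros of $f^\sigma$, so by (c) it comes closer than $\epsilon$ to every point of $K_\sigma$. ∎

*Proof of Theorem 1.1.* By Lemma 2.4 we may assume that the $K_\sigma$ are closed Jordan domains. Apply Theorem 4.2 with $X=\mathbb P^1$, $P=\{\infty\}$ and $Q=\emptyset$. A rational function whose only pole is $\infty$ is a polynomial, and the spherical and Euclidean metrics are comparable on bounded sets. ∎

*Proof of Corollary 1.2.* The $2m$ automorphisms $\tau_i$ and $c\tau_i$ are distinct. So they restrict to distinct embeddings of some number field $F$, which we may assume contains $\sqrt{-1}$. Assign $K_i$ to $\tau_i$, its mirror image to $c\tau_i$, and the closed unit disk to all other embeddings. Now apply Theorem 1.1. ∎

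*Proof of Theorem 1.3.* It remains to show that (2) implies (1). We approximate the $K_\sigma$ by sets adapted to a suitable invariant set $P$.

If some $K_\sigma$ is a point, then $X_\sigma$ is a sphere, and we replace the point by a small closed disk around it. Now every component of $X_\sigma\setminus K_\sigma$ is conformally a disk.

Only finitely many components $U$ contain a point at distance at least $\epsilon$ from $K_\sigma$, since each contains a ball of radius $\epsilon$. Choose conformal maps $\varphi_U:D_1\to U$ for these components, so that $\overline{\varphi_U(w)}=\varphi_{\bar U}(\bar w)$. This is possible even when $\bar U=U$, because every anticonformal involution of the disk is conjugate to $w\mapsto\bar w$. Let
$$A_\sigma=\bigcup_U\varphi_U(\{|w|\le r\}),\qquad W_\sigma=X_\sigma\setminus A_\sigma.$$
For $r$ close to $1$, the set $W_\sigma$ is open and connected, and $K_\sigma\subset W_\sigma\subset N_\epsilon(K_\sigma)$.

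First we find a nonempty invariant set $P'$ with $P'_\sigma\subset W_\sigma$ for every $\sigma$. Let $D$ be an effective divisor of large degree defined over $F$. By Lemma 2.3 there are nonzero $s_\sigma\in L(D_\sigma)$ with $\operatorname{div}s_\sigma+D_\sigma$ supported in $W_\sigma$. By Lemma 2.2, approximate the compatible family $s_\sigma s_{\bar\sigma}^*$ by some $s\in L(2D)$. If the approximation is close enough, the support $P'$ of $\operatorname{div}s+2D$ has the required property.

Next we use Runge's theorem on the affine curve $X_\sigma\setminus P'_\sigma$ (see [8, §25]). The complement of $A_\sigma$ in this curve is connected and not relatively compact. So the function equal to $\varphi_U^{-1}$ near each disk of $A_\sigma$ can be approximated uniformly on $A_\sigma$ by holomorphic functions on the curve. These in turn can be approximated by regular functions, that is, by elements of $L(mP'_\sigma)$ with $m$ large.

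Average these approximations to make them compatible, and apply Lemma 2.2. By Rouché's theorem we obtain a nonzero $t\in L(mP')$ such that each $t^\sigma$ has exactly one zero in each $\varphi_U(D_r)$, and none on its boundary. Let $P$ be the union of $P'$ and the zeros of $t$. Then $P_\sigma$ has exactly one point in each $\varphi_U(D_r)$, and its other points lie in $W_\sigma$.

Remove from $X_\sigma$ the disks $\varphi_U(D_r)$, together with very small open metric disks of a common radius around the other points of $P_\sigma$. The remaining sets are compatible, adapted to $P_\sigma$, and within $2\epsilon$ of $K_\sigma$. Theorem 4.2 now gives dessins within $3\epsilon$ of $K_\sigma$. ∎

*Proof of Corollary 1.4.* We may again assume that the $K_\sigma$ are closed Jordan domains. Since $F$ is dense in $F\otimes\mathbb R$, there are distinct $a,b\in F$ with $\sigma(a),\sigma(b)\in K_\sigma$ for all $\sigma$. Theorem 4.2 gives $p$ as in Theorem 1.1 with $p(a),p(b)\in\{\pm1\}$.

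Let $A\in F[z]$ be the affine map with $A(-1)=a$ and $A(1)=b$, and put $g_n=A\circ C_n\circ p$. The set $\{a,b\}$ is forward invariant under $g_n$ and contains its critical values. So $g_n$ is postcritically finite. It suffices to show that the Julia set of $g_n^\sigma$ tends to $T=T(p^\sigma)$. We drop $\sigma$ from the notation.

Let $\Delta$ be a closed disk containing $N_1(T)$, and let $0<\delta<1$. Outside $N_\delta(T)$, the values of $p$ stay away from $[-1,1]$, so $g_n\to\infty$ uniformly there. Thus $g_n^{-1}(\Delta)\subset N_\delta(T)$ for large $n$. By the Schwarz lemma on $\widehat{\mathbb C}\setminus\Delta$, all points outside $N_\delta(T)$ then escape to $\infty$ under iteration.

On the other hand, the points of $g_n^{-1}(\{a,b\})=p^{-1}(C_n^{-1}(\{\pm1\}))$ do not escape, and they become dense in $T$. Since $T$ has empty interior, for large $n$ every point of $T$ is close to both escaping and non-escaping points. It is therefore close to the Julia set. ∎

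## 5. The construction at the finite places

Let $v$ be a finite place of $F$ above the prime $\ell$. Let $F_v$ be the completion, and give $\overline F_v$ the absolute value extending $|\cdot|_\ell$. The vertices of a Shabat polynomial over $F$ can be viewed as points of $\overline F_v$.

**Theorem 5.1.** *In the setting of Theorem 1.1, suppose we are also given compact sets $K_v\subset\overline F_v$ for finitely many finite places $v$. Suppose each $K_v$ meets $F_v$ and is invariant under $\operatorname{Gal}(\overline F_v/F_v)$. Then $p$ can be chosen so that, in addition, $\{z\in\overline F_v:p(z)=\pm1\}$ is within $\epsilon$ of $K_v$ for each of these $v$.*

*Proof.* By adding sets $K_v=\{0\}$, we may assume that the given places are all those above some finite set of primes.

For each $v$ we first construct $f_v\in F_v[z]$ satisfying (a), (b) and (c) of Lemma 4.1 in $\overline F_v$. Choose a finite Galois-invariant set $E\subset K_v$ that contains a point $a\in F_v$ and satisfies $K_v\subset N_\epsilon(E)$. Put
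$$g(z)=\prod_{e\in E}(z-e)=(z-a)h(z),\qquad f(z)=(z-a)g(z)^n,\qquad n=\ell^j.$$
Then $f\in F_v[z]$, and
$$f'=(z-a)\,g^{n-1}(h+ng').$$
As $j\to\infty$ we have $n\to0$ in $F_v$. Since $\deg g'=\deg h$, the roots of $h+ng'$ tend to those of $h$. So the critical points of $f$ tend to $E$, and the critical values have absolute value $O(\eta_j^n)$, where $\eta_j\to0$.

Outside $N_\epsilon(E)$ we have $|f|\ge\epsilon^{1+n|E|}$. The ratio of this bound to the previous one tends to infinity. Hence for large $j$, a multiple $f_v$ of $f$ by an element of $F_v^*$ satisfies (a), (b) and (c).

These conditions are preserved by taking powers. We may therefore give all the $f_v$ a common large even degree. At the archimedean places, Lemmas 2.4 and 4.1 supply polynomials of the same degree.

Among polynomials of fixed degree over $F_v$, conditions (a)–(c) are open. For (a) and (c) this is continuity of roots. For (b), the sets $\{|f|\le1\}$ stay in a fixed disk under small perturbations, and the ultrametric inequality shows that they do not change.

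By weak approximation, a single $f\in F[z]$ satisfies (a)–(c) at all the archimedean places and all the given finite places. Let $S$ consist of $0$ and all conjugates of the critical values of $f$. Then $\|S\|_w<1$ for $w=\infty$ and for each of our primes. Take $q$ from Lemma 3.2 for these places, and put $p=q\circ f$.

The archimedean conclusion follows as in Theorem 4.2. At $v$, the vertices of $p$ include the zeros of $f$ and lie in $\{|f|<1\}$. So (b) and (c) finish the proof. ∎

## 6. The construction with degree at most four

We use an irreducibility theorem of Dvornicich and Zannier [7], in the form given in [14, Theorem 2.1]. Let $\mathbb Q^{\rm cyc}$ be the field generated by all roots of unity.

**Theorem 6.1 (Dvornicich–Zannier).** *Let $\pi:Z\to\mathbb G_m^r$ be a finite surjective morphism of varieties over $\mathbb Q$. Suppose that its pullback under $t\mapsto t^m$ is geometrically irreducible for every $m\ge1$. Then there is a finite union $\mathcal E$ of proper torsion cosets with the following property. If $t\notin\mathcal E$ is a torsion point, then every point of $\pi^{-1}(t)$ has degree $\deg\pi$ over $\mathbb Q^{\rm cyc}$.*

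In particular, $\operatorname{Gal}(\overline{\mathbb Q}/\mathbb Q^{\rm cyc})$ is transitive on such a fiber. We apply this to the Lyashko–Looijenga map, which sends a polynomial to its critical values [9, Chapter 5]. For other uses of such Hurwitz covers to produce dessins, see [12].

Fix $d\ge3$. Let $Y$ be the affine space of points $y=(c_1,\dots,c_{d-1},b)$ with $\sum c_j=0$, and put
$$f_y(z)=b+d\int_0^z\prod_j(\zeta-c_j)\,d\zeta,\qquad V(y)=\big(f_y(c_1),\dots,f_y(c_{d-1})\big).$$
Every polynomial of degree $d$ becomes some $f_y$ after a similarity of the source.

The coordinates $V_j$ are weighted homogeneous. They vanish simultaneously only at $y=0$, because a polynomial whose only critical value is $0$ has just one distinct root. So $V:Y\to\mathbb A^{d-1}$ is finite. Since its source and target are smooth and have the same dimension, it is also flat and open.

Where the $c_j$ are distinct, the coefficients of $f_y$ are local coordinates on $Y$. A variation $\dot f$, which has degree at most $d-2$, changes $V_j$ to first order by $\dot f(c_j)$. This linear map is invertible. So $V$ is branched only over the diagonals $V_i=V_j$.

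**Lemma 6.2.** *Let $\ell_1,\dots,\ell_{d-1}$ be distinct, sufficiently large primes. The set $\mathcal O$ of all $y\in Y$ such that*
$$V_j(y)=\cos(2\pi k_j/\ell_j)\quad\text{with }0<k_j<\ell_j,\qquad j=1,\dots,d-1,$$
*is a single $G$-orbit.*

*Proof.* Let
$$Z_m=\Big\{(y,t)\in Y\times\mathbb G_m^{d-1}:V_j(y)=\tfrac12(t_j^m+t_j^{-m})\text{ for all }j\Big\}.$$
This is the pullback of $Z_1\to\mathbb G_m^{d-1}$ under $t\mapsto t^m$. We check that it is geometrically irreducible.

Consider the extensions $\mathbb C(Y)$ and $\mathbb C(t)$ of $\mathbb C(V_1,\dots,V_{d-1})$. The first is ramified only along the diagonals. The second is Galois and is ramified only along the hyperplanes $V_j=\pm1$. Their intersection is therefore unramified along every divisor of affine space. It is trivial, by purity of the branch locus and because $\mathbb C^{d-1}$ is simply connected.

So the two extensions are linearly disjoint, and the generic fiber of $Z_m$ is the spectrum of a field. Since $Z_m$ is finite and flat over the torus, it is irreducible and reduced.

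Apply Theorem 6.1 to $Z_1$. The set $\mathcal E$ lies in finitely many subgroups $\{t^a=1\}$ with $a\in\mathbb Z^{d-1}\setminus\{0\}$. If $t_j$ has order $\ell_j$ for every $j$, then $t^a=1$ forces $\ell_j\mid a_j$ for every $j$. So such points $t$ avoid $\mathcal E$ when the primes are large.

By the Chinese remainder theorem, $G$ permutes these points $t$ transitively. By Theorem 6.1, the stabilizer of each is transitive on its fiber. Projecting to $Y$ proves the lemma. ∎

*Proof of Theorem 1.5.* Put $N=\ell_1\cdots\ell_{d-1}$ and $p_y=C_N\circ f_y$ for $y\in\mathcal O$. The polynomial $C_N$ sends every critical value of $f_y$ to $1$. So the $p_y$ are Shabat polynomials of degree $dN$, and by Lemma 6.2 they form one $G$-orbit.

The $d-1$ critical values of $f_y$ are distinct, so its critical points are simple. The same is true of the critical points of $C_N$. Hence all vertices of $T(p_y)=f_y^{-1}([-1,1])$ have degree at most $4$.

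Let $p=f_{y_0}$ be any Shabat polynomial of degree $d$, normalized by a similarity. Then $V(y_0)\in\{\pm1\}^{d-1}$. As the primes tend to infinity, $V(\mathcal O)$ comes arbitrarily close to this point. Since $V$ is open, there are $y\in\mathcal O$ tending to $y_0$. By continuity of roots, $T(p_y)\to T(p)$ in the Hausdorff metric.

For (1), the continua in the closed unit disk form a compact metric space. By Theorem 1.1, there are finitely many true trees such that each of these continua is within $\epsilon/2$ of one of them. Composing with Chebyshev polynomials, we may assume that they all have the same number $d\ge3$ of edges. For large primes, the preceding paragraph approximates all of them by similar copies of trees in one orbit.

For (2), there are finitely many trees with $d$ edges, and by the Riemann existence theorem each is $T(p)$ for some $p$ as above. Give $[-1,1]$ the length element $dx/(\pi\sqrt{1-x^2})$. Its pullback by $p$ gives each edge of $T(p)$ length $1$. Its pullback by $f_y$ gives each edge of $T(p_y)$ length $1/N$.

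Fix a small $\eta>0$ and take $y\in\mathcal O$ close to $y_0$. Then $f_y^{-1}([-1+\eta,1-\eta])$ consists of $d$ disjoint arcs, one near each edge of $T(p)$, and each has length $1-O(\sqrt\eta)$. The rest of $T(p_y)$ has total length $O(d\sqrt\eta)$. It splits into pieces lying in disjoint neighborhoods of the vertices of $T(p)$.

Collapsing these pieces gives a tree isomorphic to $T(p)$. Since $T(p_y)$ is connected, each piece must be connected. The Gromov–Hausdorff distance between the two trees is therefore $O(d\sqrt\eta)$, which is less than $\epsilon$ for small $\eta$. ∎
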